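\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cogc}{\mathsf{Cogc}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Tc}{\overline{T^c}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\ts}{\otimes}
\newcommand{\ai}{\mathrm{A}_\infty}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}

\title{\bf On the model category of cocomplete coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short, direct proof of Lef\`evre-Hasegawa's theorem that cocomplete
(that is, conilpotent) dg coalgebras form a model category, Quillen equivalent
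to that of dg algebras, whose fibrant objects are the bar constructions of
$\ai$-algebras. To each morphism of coalgebras $p$ we attach an explicit
morphism of complexes $\theta_p$. Lifting and factorization for coalgebras then
reduce to lifting and factorization for complexes. The proof works in the full
generality of the original statement.

\section*{Introduction}

{\bf The theorem and its known proofs}\medskip

\noindent The homotopy theory of $\ai$-algebras in K.~Lef\`evre-Hasegawa's
thesis rests on its main theorem \cite[Th.~1.3.1.2]{LH03}, restated below as
points {\it a} and {\it b} of Theorem~\ref{main}.

The original proof adapts those of D.~Quillen \cite{Qui69} and V.~Hinich
\cite{Hin01}. To factor a morphism $f:C\to D$, one factors $\Omega f$ in the
model category of algebras, applies the bar construction, and pulls back along
$D\to B\Omega D$. Controlling this pullback takes two successive filtrations on
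a product of coalgebras \cite[1.3.2.7]{LH03}. The fibrant objects are then
found by building, through obstruction theory, a second homotopical structure
on $\ai$-algebras \cite[1.3.3 and B.1]{LH03}. B.~Vallette \cite{Val20} extends
this strategy to operads, and L.~Positselski \cite[9.3]{Pos11} proves the
version for curved coalgebras.

Another approach, taken by B.~Le Grignou \cite{LG19} (see also \cite{DCH16}),
obtains the model structure from a general transfer theorem for locally
presentable categories \cite{BHK15,MR14}. The fibrant objects and the Quillen
equivalence then need separate arguments.

\bigskip\noindent{\bf The present proof}\medskip

\noindent Let $p:E\to D$ be a morphism of coalgebras. For $x\in E$, the pair
$(\Delta x,px)$ satisfies two linear equations. Let $Z(p)$ be the complex of
all solutions of these equations, and call $p$ {\em smooth} if
\[
\theta_p:E\longrightarrow Z(p),\qquad x\longmapsto(\Delta x,px),
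\]
is an epimorphism. Lifts against $\theta_p$ give lifts against $p$, and
factorizations of $\theta_p$ give factorizations of $p$. The link with the
cobar construction is the key lemma (\ref{key}):
\begin{quote}\em
If $p$ is smooth, then $\ker\Omega p$ is quasi-isomorphic to
$S^{-1}\ker\theta_p$.
\end{quote}
It follows that the fibrations are the smooth morphisms. The fibrant objects
and the Quillen equivalence both come from the case $D=0$.

We need no pullback lemma, no homotopy theory of $\ai$-algebras and no transfer
theorem. Apart from elementary homological algebra, we use only the universal
property of the tensor coalgebra and the adjunction $(\Omega,B)$. The model
structure on algebras serves only to state the Quillen equivalence.

\bigskip\noindent{\bf Link with deformation theory}\medskip

\noindent Several ingredients are borrowed. Small extensions and smoothness
come from M.~Schlessinger \cite{Sch68}, and acyclic small extensions from
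M.~Manetti \cite{Man02}. The closest precedent for our scheme is due to
J.~P.~Pridham \cite{Pri10}, who uses these two kinds of extensions to
cogenerate a model structure on commutative pro-Artinian dg algebras. Similar
elementary morphisms are used over cooperads in \cite{LGR23}. Fibrations are
described by means of relatively cofree coalgebras in \cite[9.3]{Pos11}, and
our smoothness is a homological counterpart of that condition. The role of
$H^1$ and $H^2$ as cogenerators and corelations is classical, see
\cite[\S5]{Pos17}. The induction in the key lemma is a relative form of the
d\'evissage used for the cohomological dimension of pro-$p$-groups
\cite[I.4]{Ser64}. Our contribution is the reduction of the whole theorem to
$\theta_p$ and the key lemma.

\bigskip\noindent{\bf Plan of the article}\medskip

\noindent Section~1 fixes the notation. Section~\ref{statement} states the
theorem, Section~\ref{proofmain} deduces it from the key lemma, and
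Section~\ref{proofkey} proves that lemma.

\section{Reminders and notation}

\subsection{Differential graded objects}

{\bf The base category}\medskip

\noindent As in \cite[1.1.1]{LH03}, we work in a semisimple Grothendieck
category $\mathsf C$, linear over a field of any characteristic. It has a
bilinear monoidal structure $(\ts,e)$ which, in each variable, is exact and
commutes with filtered colimits. No symmetry is assumed.

Thus short exact sequences split and filtered colimits are exact. An
{\em element} of a graded object $X$ means a morphism of degree $0$ from some
graded object to $X$. Since all graded objects are projective, elements lift
along epimorphisms, and exactness can be tested on elements as for vector
spaces.

\bigskip\noindent{\bf Complexes}\medskip

\noindent Complexes are unbounded, differentials have degree $+1$, and $S$ is
the suspension. Long exact sequences and the exactness of filtered colimits
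give the following principle, in any Grothendieck category.
\begin{itemize}
\item[(F)] If a complex $X$ is the union of subcomplexes
$0=F_0\subset F_1\subset\cdots$, and $H^n(F_k/F_{k-1})=0$ for all $k\geq1$,
then $H^nX=0$.
\end{itemize}
The next lemma is standard.

\begin{lemma}\label{complexes}\leavevmode
\begin{itemize}
\item[a.] A monomorphism of complexes has the left lifting property with
respect to an epimorphism if one of the two is a quasi-isomorphism, or if all
four differentials vanish.
\item[b.] Every morphism of complexes $X\to Y$ is a monomorphism followed by an
epimorphism. Either one of the two can be required to be a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
{\it a.} An acyclic complex splits as $N=U\oplus dU$, with $d:U\to dU$
invertible. Chain maps out of $N$ correspond to graded maps out of $U$, and
chain maps into $N$ to graded maps into $dU$. So $N$ is contractible,
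projective and injective. A monomorphism which is a quasi-isomorphism therefore
has the form $X\to X\oplus N$ with $N$ projective, and lifts against every
epimorphism. The second case is dual. The third follows from semisimplicity.

{\it b.} Factor through $X\oplus S^{-1}\cone(\Id_Y)$ or through
$Y\oplus\cone(\Id_X)$.
\end{proof}

\subsection{Algebras and coalgebras}

Algebras are associative and not required to have a unit; dually for
coalgebras. Let $\Delta^{(n)}:C\to C^{\ts n}$ be the iterated comultiplication
of a coalgebra $C$. Put $C_{[0]}=0$ and $C_{[n]}=\ker\Delta^{(n+1)}$. The
elements of $C_{[1]}$ are the {\em primitives}, and $C$ is {\em cocomplete} if
it is the union of the $C_{[n]}$. By coassociativity,
\begin{equation}\label{prim}
\Delta C_{[n]}\subset(C_{[n-1]}\ts C)\cap(C\ts C_{[n-1]})
=C_{[n-1]}\ts C_{[n-1]}.
\end{equation}
We write $\Alg$ for the category of dg algebras and $\Cogc$ for that of
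cocomplete dg coalgebras.

The reduced tensor coalgebra $\Tc V=\bigoplus_{n\geq1}V^{\ts n}$, with
deconcatenation, is cocomplete and has primitives $V$. If $C$ is cocomplete,
every morphism $C\to V$ lifts uniquely to a morphism of coalgebras $C\to\Tc V$.
This holds both for graded objects and for complexes. A dg coalgebra is
{\em almost cofree} if, as a graded coalgebra, it is isomorphic to some
$\Tc V$. These are the bar constructions of $\ai$-algebras.

\bigskip\noindent{\bf Bar and cobar constructions}\medskip

\noindent For $C\in\Cogc$, the morphisms of complexes
\[
\partial=\sum_{i=0}^{n-1}(-1)^i\,\Id^{\ts i}\ts\Delta\ts\Id^{\ts n-1-i}
:C^{\ts n}\longrightarrow C^{\ts n+1}
\]
satisfy $\partial^2=0$. The {\em cobar construction} $\Omega C$ is the reduced
tensor algebra on $S^{-1}C$. As a complex, it is the total complex
$\bigoplus_{n\geq1}S^{-n}C^{\ts n}$ of
\[
C\xrightarrow{\ \partial\ }C^{\ts2}\xrightarrow{\ \partial\ }C^{\ts3}
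\xrightarrow{\ \partial\ }\cdots.
\]
The functor $\Omega:\Cogc\to\Alg$ is left adjoint to the {\em bar construction}
$B$, since morphisms $\Omega C\to A$ and morphisms $C\to BA$ both correspond to
twisting cochains $C\to A$. The coalgebra $BA$ is almost cofree, with complex
of primitives $SA$. Up to a sign convention, the counit
$\varepsilon_A:\Omega BA\to A$ restricts to the identity on $S^{-1}SA=A$.

\section{$\Cogc$ as a model category}

\subsection{The main theorem}\label{statement}

A morphism $f$ of $\Cogc$ is called
\begin{itemize}
\item[-] a {\em weak equivalence} if $\Omega f$ is a quasi-isomorphism,
\item[-] a {\em cofibration} if it is a monomorphism of complexes,
\item[-] a {\em fibration} if it has the right lifting property with respect to
the trivial cofibrations.
\end{itemize}
As usual, a (co)fibration is {\em trivial} if it is also a weak equivalence. As
in \cite{LH03}, the category $\Alg$ carries Hinich's model structure
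\cite{Hin97}: the weak equivalences are the quasi-isomorphisms and the
fibrations are the degreewise epimorphisms.

\begin{definition}
For a morphism $p:E\to D$ of $\Cogc$, define the complex
\[
Z(p)=\{(\xi,y)\in E^{\ts2}\oplus D\ \mid\
\partial\xi=0,\ \ (p\ts p)\xi=\Delta y\}
\]
and the morphism of complexes $\theta_p=(\Delta,p):E\to Z(p)$. Put
\[
V(p)=\ker\theta_p=E_{[1]}\cap\ker p.
\]
We call $p$ {\em smooth} if $\theta_p$ is an epimorphism.
\end{definition}

Smoothness does not depend on the differentials. It is stable under retracts,
because $\theta_p$ is functorial in the arrow $p$.

\begin{theorem}\label{main}\leavevmode
\begin{itemize}
\item[a.] These three classes make $\Cogc$ a model category in which every
object is cofibrant. The fibrant objects are exactly the almost cofree
coalgebras.
\item[b.] The adjunction $(\Omega,B)$ is a Quillen equivalence between $\Cogc$
and $\Alg$.
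\item[c.] A morphism $p$ is a fibration if and only if it is smooth. It is a
trivial fibration if and only if it is smooth and $V(p)$ is acyclic.
\end{itemize}
\end{theorem}

\subsection{Proof of the main theorem}\label{proofmain}

{\bf Small extensions}

\begin{definition}
A {\em small extension} is a cofibration $C\subset C'$ such that
$\Delta C'\subset C\ts C$. It is {\em acyclic} if the complex $C'/C$ is
acyclic. An {\em expansion} is the composite $C_0\to\colim C_n$ of a sequence
of acyclic small extensions $C_0\subset C_1\subset\cdots$.
\end{definition}

Colimits in $\Cogc$ are computed on underlying complexes. Indeed, the colimit
of complexes inherits a comultiplication, and it is cocomplete because it is a
sum of images of cocomplete coalgebras. By \eqref{prim}, every cofibration
$C\subset C'$ is the composite of the sequence of small extensions
$C+C'_{[n]}\subset C+C'_{[n+1]}$, $n\geq0$.

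\begin{lemma}[lifting]\label{lifting}
Let $p:E\to D$ be smooth.
\begin{itemize}
\item[a.] It has the right lifting property with respect to expansions.
\item[b.] If $V(p)$ is acyclic, it has the right lifting property with respect
to all cofibrations.
\item[c.] It is an epimorphism of complexes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C\subset C'$ be a small extension. A commutative square in $\Cogc$, on the
left, gives a commutative square of complexes, on the right:
\[
\xymatrix{C\ar[r]^g\ar[d]&E\ar[d]^p\\ C'\ar[r]_h&D}
\qquad\qquad
\xymatrix@C=6em{C\ar[r]^g\ar[d]&E\ar[d]^{\theta_p}\\
C'\ar[r]_{((g\ts g)\Delta,\ h)}&Z(p).}
\]
Here $(g\ts g)\Delta$ is defined on $C'$ because $\Delta C'\subset C\ts C$. The
bottom arrow lands in $Z(p)$ because $C'$ is coassociative and $g,h$ are
morphisms of coalgebras.

A lift $l:C'\to E$ in the right square satisfies
\[
l|_C=g,\qquad pl=h,\qquad \Delta l=(g\ts g)\Delta=(l\ts l)\Delta,
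\]
so it is a lift in the left square. By Lemma~\ref{complexes}~{\it a}, it exists
if $C'/C$ or $V(p)$ is acyclic. Lifting successively along a sequence of small
extensions gives {\it a} and {\it b}.

The lift also exists if all differentials vanish. Replace the differentials of
$E$ and $D$ by zero and lift $\Id_D$ along the cofibration $0\subset D$. This
gives a graded section of $p$, whence {\it c}.
\end{proof}

\begin{lemma}[factorization]\label{factor}
Every morphism $f:C\to D$ of $\Cogc$ has factorizations $f=pj$ of the following
two kinds:
\begin{itemize}
\item[a.] $j$ is an expansion and $p$ is smooth;
\item[b.] $j$ is a cofibration, $p$ is smooth and $V(p)$ is acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{complexes}~{\it b}, we can factor $\theta_f$ in complexes as
\[
C\xrightarrow{\ i\ }C'\xrightarrow{\ r\ }Z(f),
\]
with $i$ a monomorphism and $r$ an epimorphism. We take $i$ to be a
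quasi-isomorphism in case {\it a}, and $r$ in case {\it b}. Write
$r=(\delta,f')$, with $\delta:C'\to C^{\ts2}$ and $f':C'\to D$, and put
$\Delta'=(i\ts i)\delta$. The relation $ri=\theta_f$ gives
$\Delta'i=(i\ts i)\Delta$ and $f'i=f$. The two equations defining $Z(f)$ give
\[
(\Delta'\ts\Id-\Id\ts\Delta')\Delta'=i^{\ts3}\partial\delta=0,\qquad
(f'\ts f')\Delta'=(f\ts f)\delta=\Delta f'.
\]
Thus $(C',\Delta')$ is a dg coalgebra and $i,f'$ are morphisms of coalgebras.
It is cocomplete, since the subobjects
$\delta^{-1}(C_{[n]}\ts C)\subset C'_{[n+1]}$ exhaust it. By construction $i$
is a small extension, and $\theta_{f'}$ is the composite of $r$ with the
natural map $Z(f)\to Z(f')$.

Iterating, we obtain small extensions $C=C_0\subset C_1\subset\cdots$,
compatible morphisms $f_n:C_n\to D$, and epimorphisms $r_n:C_{n+1}\to Z(f_n)$
such that the diagrams
\[
\xymatrix@C=4em{C_n\ar[r]\ar[d]_{\theta_{f_n}}&
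C_{n+1}\ar[dl]_{r_n}\ar[d]^{\theta_{f_{n+1}}}\\
Z(f_n)\ar[r]&Z(f_{n+1})}
\]
commute. Let $j:C\to\colim C_n$ be the inclusion and $p=\colim f_n$. Kernels
and tensor products commute with filtered colimits, so $Z(p)=\colim Z(f_n)$ and
$\theta_p=\colim r_n$. Hence $\theta_p$ is an epimorphism. In case {\it a}, $j$
is an expansion. In case {\it b}, $\theta_p$ is a quasi-isomorphism, so its
kernel $V(p)$ is acyclic.
\end{proof}

\noindent{\bf Comparison with the cobar construction}

\begin{lemma}\label{expansion}
Every expansion is a trivial cofibration.
\end{lemma}

\begin{proof}
Since $\Omega$ and homology commute with filtered colimits, it suffices to
treat an acyclic small extension. As a complex it is $C'=C\oplus N$, with $N$
contractible and $\Delta N\subset C\ts C$. Let $F_k\subset\Omega C'$ be the sum
of the tensor products with at most $k$ factors $S^{-1}N$. These are
subcomplexes, and $F_0=\Omega C$. Applying $\Delta$ to a factor $S^{-1}N$
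lowers the number of such factors. So, with $\Omega^+=e\oplus\Omega C$, there
is an isomorphism of complexes
\[
F_k/F_{k-1}\simeq\Omega^+\ts(S^{-1}N\ts\Omega^+)^{\ts k},\qquad k\geq1.
\]
The right side is contractible. By (F), $\Omega C'/\Omega C$ is acyclic.
\end{proof}

\begin{lemma}[key lemma]\label{key}
If $p$ is smooth, the inclusion $S^{-1}V(p)\subset\ker\Omega p$ is a
quasi-isomorphism. In particular, a smooth morphism $p$ is a weak equivalence
if and only if $V(p)$ is acyclic.
\end{lemma}

The proof is given in Section~\ref{proofkey}. Of the results of the present
section, it uses only Lemma~\ref{lifting}~{\it c}.

\bigskip\noindent{\em Proof of points a and c of Theorem \ref{main}:}\medskip

(CM1) {\em Finite limits and colimits.} Colimits were described above. Given a
finite diagram $(C_\alpha)$, let $L$ be the limit of the underlying complexes.
Let $P$ be the sum of all dg subcoalgebras of $\Tc L$ on which each composite
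$\Tc L\to L\to C_\alpha$ commutes with the comultiplications. Then $P$ itself
has this property. A cone from $X\in\Cogc$ gives a chain map $X\to L$, which
lifts uniquely to a morphism of coalgebras $X\to\Tc L$. Its image lies in $P$.
So $P$ is the limit.

\medskip
(CM2), (CM3) {\em Two out of three, and stability under retracts.} These are
immediate from the definitions.

\medskip
Before the last two axioms we prove point {\it c}. Let $i$ be a trivial
cofibration, and write $i=pj$ as in Lemma~\ref{factor}~{\it a}. By
Lemma~\ref{expansion} and (CM2), $p$ is a weak equivalence, so $V(p)$ is
acyclic by the key lemma. By Lemma~\ref{lifting}~{\it b}, $i$ has the left
lifting property with respect to $p$, which makes it a retract of the expansion
$j$. By Lemma~\ref{lifting}~{\it a}, $i$ then lifts against every smooth
morphism. Hence smooth morphisms are fibrations.

Conversely, write a fibration as $f=pj$ as in Lemma~\ref{factor}~{\it a}. It
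has the right lifting property with respect to the trivial cofibration $j$. It
is therefore a retract of $p$, hence smooth. The description of the trivial
fibrations now follows from the key lemma.

\medskip
(CM4) {\em Lifting.} One half is the definition of fibrations. By point
{\it c}, the other is Lemma~\ref{lifting}~{\it b}.

\medskip
(CM5) {\em Factorization.} By point {\it c} and Lemma~\ref{expansion}, this is
Lemma~\ref{factor}.

\bigskip\noindent{\bf Cofibrant and fibrant objects}\medskip

\noindent Every object is cofibrant, since $0\to C$ is a monomorphism. By point
{\it c}, a coalgebra $E$ is fibrant if and only if the sequence
\begin{equation}\label{exact}
E\xrightarrow{\ \Delta\ }E^{\ts2}\xrightarrow{\ \partial\ }E^{\ts3}
\end{equation}
is exact. We shall twice use the following observation.
\begin{itemize}
\item[(S)] If \eqref{exact} is exact and $p:E\to D$ induces an epimorphism on
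primitives, then $p$ is smooth.
\end{itemize}
Indeed, let $(\xi,y)\in Z(p)$ and write $\xi=\Delta x$. Then $y-px$ is
primitive, so it equals $pv$ for some primitive $v$, and
$\theta_p(x+v)=(\xi,y)$.

Suppose that $E=\Tc V$ as a graded coalgebra. The sequence \eqref{exact} is
graded by the number $m$ of factors $V$. An element $\xi$ of $E^{\ts2}$ of
weight $m$ is a family of elements
$\xi_a\in V^{\ts a}\ts V^{\ts m-a}=V^{\ts m}$, for $0<a<m$. The components of
$\partial\xi$ are the differences $\xi_b-\xi_a$, for $a<b$. So $\partial\xi=0$
means that all the $\xi_a$ equal one element $x$ of $V^{\ts m}$, that is,
$\xi=\Delta x$. Hence $E$ is fibrant.

Conversely, suppose that \eqref{exact} is exact, and replace the differential
of $E$ by zero. A graded retraction $E\to E_{[1]}$ lifts to a morphism
$\phi:E\to\Tc E_{[1]}$ which is the identity on primitives. By (S) and
Lemma~\ref{lifting}~{\it c}, $\phi$ is an epimorphism. We show by induction
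that it is a monomorphism on each $E_{[n]}$. Let $x\in E_{[n]}$ with
$\phi x=0$. Then $(\phi\ts\phi)\Delta x=0$, so $\Delta x=0$ by \eqref{prim} and
the induction hypothesis. Thus $x$ is primitive, and $x=0$. So $\phi$ is an
isomorphism and $E$ is almost cofree.\qed

\bigskip\noindent{\em Proof of point b of Theorem \ref{main}:}\medskip

Let $A$ be a dg algebra. The morphism $p:BA\to0$ is smooth and $V(p)=SA$. By
the key lemma, the inclusion $A\subset\Omega BA$ is a quasi-isomorphism. Hence
so is the counit $\varepsilon_A$. By naturality of $\varepsilon$, the functor
$B$ preserves weak equivalences. By (S), it preserves fibrations. So
$(\Omega,B)$ is a Quillen adjunction.

If $g:\Omega C\to A$ is adjoint to $f:C\to BA$, then
$g=\varepsilon_A\circ\Omega f$. Therefore $g$ is a quasi-isomorphism if and
only if $f$ is a weak equivalence, and $(\Omega,B)$ is a Quillen
equivalence.\qed

\begin{remark}
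Let $f:E\to D$ be a morphism of almost cofree coalgebras, that is, an
$\ai$-morphism. The key lemma, applied to $E\to0$ and $D\to0$, shows that $f$
is a weak equivalence if and only if it is a quasi-isomorphism on primitives.
It is a fibration if and only if it is an epimorphism on primitives: use (S) in
one direction, and the elements $(0,y)\in Z(f)$, $y\in D_{[1]}$, in the other.
This recovers the descriptions given in \cite[1.3.3.5]{LH03}.
\end{remark}

\subsection{Proof of the key lemma}\label{proofkey}

Let $p:E\to D$ be smooth. By Lemma~\ref{lifting}~{\it c}, all the $p^{\ts m}$,
and hence $\Omega p$, are epimorphisms of complexes. So the second assertion of
the lemma follows from the first. Put
\[
K^m=\ker\big(p^{\ts m}:E^{\ts m}\to D^{\ts m}\big)\quad(m\geq1),\qquad K^0=0.
\]
Then $\ker\Omega p$ is the total complex of $(K^\bullet,\partial)$. In what
follows, $H^n$ denotes cohomology with respect to $\partial$ alone. We have
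$H^1K=V(p)$.

\medskip\noindent{\em First step: $H^nK=0$ for all $n\geq2$.}\medskip

If $\xi\in K^2$ and $\partial\xi=0$, then $(\xi,0)\in Z(p)$. By smoothness,
$\xi=\Delta x$ with $px=0$. Hence $H^2K=0$.

For the induction we cut $K$ into two pieces. Let $J^m=K^{m-1}\ts E\subset K^m$
and $Q^m=K^m/J^m$. On $J^m$ we have
$\partial=\partial\ts\Id\pm\Id\ts\Delta$, and by \eqref{prim} the second term
sends $K^{m-1}\ts E_{[k]}$ into
\[
K^{m-1}\ts E\ts E_{[k-1]}\subset K^m\ts E_{[k-1]}.
\]
So $J$ is a subcomplex of $K$, and it is the union of the subcomplexes
$K^{\bullet-1}\ts E_{[k]}$. Their successive quotients are
$K^{\bullet-1}\ts(E_{[k]}/E_{[k-1]})$, with differential $\partial\ts\Id$. By
(F) and the exactness of $\ts$,
\begin{equation}\label{right}
H^nK=0\ \Longrightarrow\ H^{n+1}J=0.
\end{equation}

The epimorphism $p^{\ts m-1}\ts\Id:E^{\ts m}\to D^{\ts m-1}\ts E$ has kernel
$J^m$, and $K^m$ is the inverse image of $D^{\ts m-1}\ts K^1$. Thus
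$Q^m=D^{\ts m-1}\ts K^1$. For $m\geq2$ this reads $Q^m=D\ts Q^{m-1}$, and the
induced differential is $\Delta\ts\Id-\Id\ts\partial$. By \eqref{prim}, the
first term sends $D_{[k]}\ts Q^{m-1}$ into $D_{[k-1]}\ts Q^m$. So the complex
$Q^2\to Q^3\to\cdots$ is the union of the subcomplexes
$D_{[k]}\ts Q^{\bullet-1}$. Their successive quotients are
$(D_{[k]}/D_{[k-1]})\ts Q^{\bullet-1}$, with differential $-\Id\ts\partial$.
By (F) again, for $n\geq2$,
\begin{equation}\label{left}
H^nQ=0\ \Longrightarrow\ H^{n+1}Q=0.
\end{equation}

Suppose now that $H^nK=0$ for some $n\geq2$, and consider the exact sequence
\[
H^nK\to H^nQ\to H^{n+1}J\to H^{n+1}K\to H^{n+1}Q.
\]
By \eqref{right}, $H^{n+1}J=0$. Hence $H^nQ=0$, and \eqref{left} gives
$H^{n+1}Q=0$. Therefore $H^{n+1}K=0$.

\medskip\noindent{\em Second step: passage to the total complex.}\medskip

Omitting suspensions, put
\[
G_n=K^1\oplus\cdots\oplus K^{n-1}\oplus(K^n\cap\ker\partial),\qquad n\geq1.
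\]
These are subcomplexes of $\ker\Omega p$, and $G_1=S^{-1}V(p)$. They exhaust it
because the total complex is formed with direct sums. The quotient
$G_{n+1}/G_n$ is the total complex of the morphism of complexes
\[
\partial:K^n/(K^n\cap\ker\partial)\longrightarrow K^{n+1}\cap\ker\partial.
\]
This is an isomorphism by the first step, so $G_{n+1}/G_n$ is acyclic. By (F),
$(\ker\Omega p)/G_1$ is acyclic. This proves the key lemma and completes the
proof of Theorem~\ref{main}.\qed

\end{document}
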